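# A Kernel of Logarithmic Degree for Pathwidth-η Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a constant $\eta$, Pathwidth-$\eta$ Deletion asks whether a graph can be brought to pathwidth at most $\eta$ by deleting at most $k$ vertices. Fomin, Lokshtanov, Misra & Saurabh [FOCS 2012] gave a polynomial kernel whose degree depends on $\eta$. Giannopoulou, Jansen, Lokshtanov & Saurabh [TALG 2017] showed that the degree can be an absolute constant if pathwidth is replaced by treedepth, and must be $\Omega(\eta)$ if it is replaced by treewidth. Ghazy, Greilhuber, Hartmann & Sharma [ESA 2026] raised the question for pathwidth and obtained constant degree for several larger parameters.

Our main result is a kernel with $g(\eta)\cdot k^{O(\log\eta)}$ vertices. The degree for pathwidth is therefore exponentially smaller than for treewidth. We also show that degree $\Omega(\log\eta/\log\log\eta)$ is necessary unless NP ⊆ coNP/poly, which determines the optimal degree up to a factor of $O(\log\log\eta)$. The kernel adapts the essence technique that Greilhuber & Sharma introduced for Component Order Connectivity.

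## 1 Introduction

**Deletion to bounded width.** A kernel is a polynomial-time algorithm that shrinks an instance to an equivalent one whose size is bounded in terms of a parameter, here the number $k$ of deletions. Fomin et al. [6] proved that deletion to any minor-closed class of bounded treewidth has a polynomial kernel. The basic examples are Treedepth-$\eta$, Pathwidth-$\eta$ and Treewidth-$\eta$ Deletion. For each of them, the general theorem gives a degree that depends on $\eta$.

**The degree of the kernel.** Giannopoulou et al. [8] showed that Treedepth-$\eta$ Deletion has a kernel with $2^{O(\eta^2)}k^6$ vertices. Such a kernel is called *uniform*. They also showed that, for $\eta\ge2$, Treewidth-$\eta$ Deletion has no kernel of size $O(k^{(\eta+1)/2-\varepsilon})$ unless NP ⊆ coNP/poly. This barrier can be avoided by giving up exactness [1, 14].

Ghazy et al. [7] took up the case of pathwidth. They gave uniform kernels for three parameters: the distance to pathwidth one, the distance to treedepth $\eta+1$, and $k$ plus the distance to bounded treedepth. They conjectured that a uniform kernel exists for the parameter $k$ alone. For that parameter they bound the *number* of components left by an approximate solution, but not their size. To our knowledge, no kernel of degree $o(\eta)$ was known.

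**Our main result.** We bound the size of arbitrary components.

> **Main Theorem 1.** There is a function $g$ such that, for every $\eta\ge0$, Pathwidth-$\eta$ Deletion admits a kernel with at most $g(\eta)\cdot k^{10\lceil\log_{3/2}(3\eta+3)\rceil+36}$ vertices, where $k\ge1$ is the solution size.

**Essences.** Our starting point is the kernel of Greilhuber & Sharma [9] for Component Order Connectivity parameterized by the distance to caterpillar forests. They summarize a stretch of a caterpillar by its *essence*, which records how the stretch interacts with its two sides. Stretches with the same essence are interchangeable. By marking for pairs of modulator vertices, they find a stretch whose modulator neighbors recur on both sides, and they detach it from the modulator.

We carry this plan over to graphs of pathwidth $\eta$. Our essence consists of two numbers: how thin a stretch is, and how much space it takes to sweep through it. Pairs suffice for the marking because an intersection of intervals is determined by two of them.

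**Technical challenges.** A solution may delete vertices inside a stretch. The stretch then no longer behaves like its copies, and its edges to the modulator can matter. We therefore nest the marking argument. We associate with each level a number, its *excess*, and show that the excess must fall geometrically with the depth. It starts at $O(\eta)$, so $O(\log\eta)$ levels suffice.

Some ingredients are classical. Pumping along linked path decompositions goes back to Lagergren [12]. Our ropes resemble the linear decompositions used in [11], and Lemma 6.4 is an uncrossing argument in the style of Tamaki [15].

### 1.1 Further Results

The degree in Main Theorem 1 is close to optimal.

> **Theorem 2.** Let $q\ge3$, $\varepsilon>0$ and $\eta+1\ge10(200q)^{q+1}$. Then Pathwidth-$\eta$ Deletion has no compression, and hence no kernel, of bitsize $O(k^{q/2-\varepsilon})$, unless NP ⊆ coNP/poly.

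Under this assumption, the optimal degree lies between $\Omega(\log\eta/\log\log\eta)$ and $O(\log\eta)$. In particular, it is not the constant conjectured in [7].

### 1.2 Outlook

We leave open the factor $\log\log\eta$ between the two bounds. We have made no attempt to optimize $g$, which comes from Ramsey's theorem and protrusion replacement. A fully explicit kernel of logarithmic degree would be of interest.

## 2 Technical Overview of Main Theorem 1

Let $X$ be an approximate solution. It suffices to bound the number of vertices adjacent to $X$, since protrusion replacement handles the rest. Known arguments reduce this task to a connected part $A$ of $G-X$ whose neighbors in $X$ form a clique. We call these neighbors its *labels*. We look for an edge $xv$ between $X$ and $A$ that can be deleted.

**Nested ropes.** A *rope* is a long sequence of connected windows with a common essence. Marking gives nested ropes around a vertex $v$, such that any chosen pair of labels of an inner rope recurs in every window of the enclosing rope.

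**Gathering.** Consider a solution of $G-xv$. Most windows of a rope contain no deleted vertex, and the path decomposition must provide space for sweeping through them. We can move the whole middle of the rope to such a place. This even saves deletions, and the saving is the excess. If all labels of the rope are present at that place, we have a solution of $G$.

**Pulling.** Otherwise, the places for successive ropes lie further and further from a bag that holds all labels. We then try to pull an inner rope back to the place of an outer rope, where its labels are present. This overfills some bags by at most twice the *difference* of the two excesses. The saving from the inner rope pays for this, unless the inner excess is less than two thirds of the outer one.

## 3 Preliminaries

We fix $\eta$ and write $w=\eta+1$. From now on, $O$-notation in $k$ and $n$ hides factors depending on $\eta$. We identify vertex sets with the subgraphs they induce. A set *separates* $B$ from $B'$ if it meets every $B$–$B'$ path. It may intersect $B$ and $B'$.

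**Path decompositions.** A path decomposition is a sequence of bags such that every vertex lies in a nonempty interval of bags and every edge lies in some bag. Every clique lies in some bag. The *span* of a vertex set is the set of indices of the bags that meet it. The span of a connected set is an interval. A set is *before* (*after*) an index $\mu$ if every index in its span is smaller (larger) than $\mu$.

A *solution* of $G$ is a pair $(S,\mathcal P)$, where $\mathcal P=(Y_1,Y_2,\dots)$ is a path decomposition of $G-S$ with bags of size at most $w$. Its size is $|S|$.

**Known results.** We use the following. All algorithms run in polynomial time for fixed $\eta$ and $t$.

* **(F1)** Pathwidth-$\eta$ Deletion has a constant-factor approximation [10].
* **(F2)** For graphs of pathwidth at most $t$, an optimal path decomposition can be computed [4]. The first and last bag may be prescribed if they have size at most $t$: keep their vertices in the boundary throughout the dynamic program of [4].
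* **(F3)** Let $R\subseteq V(G)$ satisfy $|N(R)|\le t$ and $\mathrm{tw}(R\cup N(R))\le t$. One can replace $R$ by $O_{\eta,t}(1)$ vertices attached only to $N(R)$, obtaining an equivalent instance whose parameter is no larger [2, 6].
* **(F4)** For $q\ge3$, Perfect $q$-Set Matching on $n$ elements has no compression of bitsize $O(n^{q-\varepsilon})$ unless NP ⊆ coNP/poly [5]; see also [8].

## 4 Reducing the Number of Connected Components

This section follows [3, 6, 7, 8]. We include the short proofs.

By (F1), we either decide the instance or obtain a set $X$ with $\mathrm{pw}(G-X)\le\eta$ and $k<|X|=O(k)$. Fix a path decomposition $(T_0,\dots,T_r)$ of $G-X$ with bags of size at most $w$ and $T_0=T_r=\emptyset$.

The *zone* $(s,t)$ consists of the vertices whose span in this decomposition lies strictly between $s$ and $t$. A *piece* is a component of a zone. It is also a component of $G-(X\cup T_s\cup T_t)$. The *labels* of a set are its neighbors in $X$.

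**Reduction Rule 1.** If nonadjacent $x,y\in X$ are joined by $k+w+1$ internally disjoint paths, add the edge $xy$.

This is safe: if a solution of size at most $k$ keeps $x$ and $y$, no bag can separate them, so they share a bag. The next rule is due to Ghazy et al. [7].

**Reduction Rule 2.** Let $W=X\cup T_s\cup T_t$. For all $y,y'\in W$, possibly equal, consider the components of $G-W$ adjacent to both. Mark the $k+2w|W|+1$ of largest pathwidth, or all of them if there are fewer. Delete an unmarked component of $G-W$.

**Lemma 4.1.** Reduction Rule 2 is safe.

*Proof.* Let $K$ be the deleted component and $(S,\mathcal P)$ a solution of $G-K$ of size at most $k$. If $N(K)\subseteq S$, append a decomposition of $K$. Otherwise, let $y$ be the vertex of $N(K)\setminus S$ that starts last, and $y'$ the one that ends first.

Some component $K'$ marked for $y,y'$ avoids $S$ and avoids the first and last bag of every vertex of $W\setminus S$. Its span is thus contained in the span of each of its surviving neighbors, including $y$ and $y'$. So all of $(N(K)\cup N(K'))\setminus S$ is present throughout the span of $K'$.

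Some bag $Y$ contains at least $\mathrm{pw}(K')+1\ge\mathrm{pw}(K)+1$ vertices of $K'$. Remove $K'$ from all bags. In place of $Y$, insert optimal decompositions of $K'$ and then of $K$, adding $Y\setminus K'$ to each of their bags. ∎

Assume that neither rule applies. Then every zone has at most $C=O(k^3)$ pieces.

Every nonadjacent pair in $X$ is separated by at most $k+w$ other vertices. For each such vertex outside $X$, choose a bag $T_s$ containing it, and also choose $T_0$ and $T_r$. These are $O(k^3)$ bags. The pieces of the zones between consecutive chosen bags are the *top pieces*. They avoid all the separators, which gives the following.

**Observation 4.2.** There are $O(k^6)$ top pieces, and they cover all but $O(k^3)$ vertices of $G$. The labels of each top piece form a clique.

## 5 Ropes and Their Essence

**Definition 5.1 (Essence).** Let $H$ be a graph with two vertex sets $B,B'$, its *ends*. Its *essence* is the pair $(a,b)$ defined as follows.

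* $a$ is the maximum number of disjoint $B$–$B'$ paths.
* $b$ is the least number such that $H$ has a path decomposition with first bag $B$, last bag $B'$, and bags of size at most $b$.

**Definition 5.2 (Rope).** A *rope* of length $m$ consists of connected sets $W_1,\dots,W_m\subseteq V(G)\setminus X$, its *windows*, and pairwise disjoint sets $B_0,\dots,B_m$ of a common size $a\ge0$. A *segment* is a union $W_{p+1}\cup\dots\cup W_q$. Its ends are $B_p$ and $B_q$, and its other vertices form its *interior*. We require:

1. $B_{i-1}\cup B_i\subseteq W_i$ and $W_i\cap W_{i+1}=B_i$. Nonconsecutive windows are disjoint. Every edge between vertices of the rope lies within a window.
2. There is a set $Z$ of at most $3w$ *apices*, outside $X$ and outside the rope, each adjacent to every window. Apart from $B_0\cup B_m$, vertices of the rope have neighbors only in the rope and in $X\cup Z$.
3. All segments have the same essence $(a,b)$.

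If $a=0$, the windows are pairwise disjoint and nonadjacent.

Connected sets $P_1,\dots,P_n$ are *sorted* if there are indices $s_0<\dots<s_n$ such that $P_i$ lies in the zone $(s_{i-1},s_i)$. Subfamilies of sorted families are sorted.

**Lemma 5.3.** For every $m$ there is $f=f(\eta,m)$ with the following property. Given a piece $P$ and a sorted family of $f$ connected subsets of $P$, one can find in polynomial time a rope of length $m$ in $P$ in which the interior of every window contains a member of the family.

*Proof.* We repeatedly pass to a long subsequence of the indices $s_i$, renumber, and keep one member between any two consecutive indices. All colorings below use a number of colors bounded in terms of $\eta$, so a sufficiently large $f$ works.

By the sunflower lemma, we may assume that the sets $T_{s_i}\cap P$ pairwise intersect in the same set $Z_1$. Put $T'_i=(T_{s_i}\cap P)\setminus Z_1$ and $Z_2=Z_1\cup(N(P)\setminus X)$. Then $|Z_2|\le3w$.

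Let $P[i,j]$ consist of the vertices of $P-Z_1$ that occur in the bags from $s_i$ to $s_j$. Call a component of $P[i,j]$ *crossing* if it meets both $T'_i$ and $T'_j$. By Ramsey's theorem, we may assume that the number of crossing components is the same for all $0\le i<j\le n$. Each crossing component of $P[0,n]$ contains a crossing component of $P[i,j]$. By counting, it contains exactly one, and the other components of $P[0,n]$ contain none.

*Case 1: many members lie in noncrossing components of $P[0,n]$.* Such a component meets at most one $T'_i$, so it contains at most two members. If it contains a member other than the first and the last, it avoids $T'_0\cup T'_n$ and is a component of $P-Z_1$. Choose $m$ such components with the same pathwidth and the same neighborhood in $Z_2$. They form a rope with $a=0$.

*Case 2: many members lie in one crossing component $K$.* Keep only these members, and put $K[i,j]=K\cap P[i,j]$. By Ramsey's theorem, we may assume that the maximum number $a\ge1$ of disjoint $T'_i$–$T'_j$ paths in $K[i,j]$ does not depend on $i<j$.

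Menger's theorem in $K[2i,2i+1]$ gives a separation $(C_i,D_i)$ of $K$ with $|C_i\cap D_i|=a$. Here $C_i$ contains all vertices of $K$ in bags up to $s_{2i}$, and $D_i$ contains all those in bags from $s_{2i+1}$ on. Put $B_i=C_i\cap D_i$ and $W_i=D_{i-1}\cap C_i$. These sets satisfy condition 1. Moreover, $W_i$ contains $K[2i-1,2i]$ and has a member in its interior.

Take $a$ disjoint paths from the first set $T'_i$ to the last. Each meets every $B_i$ exactly once, so they link the ends of every segment. Within $W_i$, they all meet the unique crossing component of $K[2i-1,2i]$. Hence $B_{i-1}\cup B_i$ lies in one component of $W_i$. Since $K$ is connected, $W_i$ has no other component.

Finally, color each pair $p<q$ by the essence of the segment between $B_p$ and $B_q$ and by its neighborhood in $Z_2$. The essence satisfies $b\le3w$ and is computable by (F2). Keep a monochromatic set of $m+1$ indices and merge the windows between consecutive ones. This gives conditions 2 and 3. ∎

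We now mark for pairs of labels. Fix the constants
$$D=2\lceil\log_{3/2}3w\rceil+6,\qquad c=3w+8w^2+4wD,\qquad m=10w(2c+1).$$
Let $f=f(\eta,2m+1)$ and $N=f|X|^2+1$. A *terminal* is a vertex of $G-X$ with a neighbor in $X$.

**Lemma 5.4.** Let $A$ be a top piece with at least $(3wNC)^D$ terminals. In polynomial time one can find pieces $A=P_0\supseteq P_1\supseteq\dots\supseteq P_D$ such that $P_D$ contains a terminal and the following holds. For every $j\ge1$ and all labels $y,y'$ of $P_j$, there is a rope of length $2m+1$ in $P_{j-1}$ such that

* every window is adjacent to both $y$ and $y'$, and
* $P_j$ lies in the interior of the middle window.

*Proof.* Suppose that $P_{j-1}$ has at least $3wNCt$ terminals. We find $P_j$ with at least $t$ terminals.

Split the zone of $P_{j-1}$ greedily from left to right, closing a subzone as soon as it contains $Ct$ terminals of $P_{j-1}$. Each step uses at most $Ct+2w\le3wCt$ terminals, so we obtain $N$ subzones. Each has a piece inside $P_{j-1}$ with at least $t$ terminals. These $N$ pieces are sorted.

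For each pair $y,y'\in X$, possibly equal, list those of the $N$ pieces that are adjacent to both. While the list has at least $f$ entries, apply Lemma 5.3 and strike from the list a member in the interior of the middle window. Mark the entries that remain. Fewer than $N$ pieces are marked in total, and any unmarked piece can serve as $P_j$. ∎

## 6 Moving a Rope within a Path Decomposition

In this section the graph is $G$, possibly with some edges between $X$ and $G-X$ removed. This does not affect ropes. Fix a solution $(S,\mathcal P)$ and a rope with essence $(a,b)$ and apex set $Z$.

**Definition 6.1 (Passage).** A *passage* is a pair $(R,\mu)$, where $R$ is a connected segment avoiding $S$ and $\mu$ is an index of $\mathcal P$, such that

1. one end of $R$, its *early end*, is before $\mu$, and the other is after $\mu$;
2. $|Y_\mu\cap R|\ge b$;
3. $Y_\mu$ contains every vertex of $(X\cup Z)\setminus S$ that is adjacent to $R$.

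In particular, $Z\setminus S\subseteq Y_\mu$.

**Lemma 6.2.** Suppose that $10w$ consecutive windows avoid $S$ and avoid the first and last bag of every surviving apex and label of the rope. Then some segment formed by these windows gives a passage.

*Proof.* Let $R$ be a connected segment formed by these windows. If $R$ is adjacent to a surviving apex or label $y$, then the span of $R$ meets the span of $y$ but contains neither of its endpoints. So condition 3 holds for every $\mu$ in the span of $R$.

If $a=0$, take a single window as $R$. Then $b=\mathrm{pw}(R)+1$, so a suitable $\mu$ exists.

Let $a\ge1$. Taking every second window gives $5w$ disjoint windows, and each bag meets at most $w$ of them. So five have pairwise disjoint spans. By the Erdős–Szekeres theorem, three of these, say $W_p,W_r,W_q$ with $p<r<q$, have their spans in monotone order. By symmetry, assume that the order is increasing. Let $R=W_{p+1}\cup\dots\cup W_{q-1}$. Condition 1 holds for every $\mu$ in the span of $W_r$.

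For each $t$ in that span, take $Y_t\cap W_r$. Add the vertices of $B_{r-1}$ that are after $t$ and the vertices of $B_r$ that are before $t$. This gives a path decomposition of $W_r$ with $B_{r-1}$ in its first bag and $B_r$ in its last. So one of its bags, say the one for $t=\mu$, has size at least $b$.

Fix $a$ disjoint paths between the ends of $R$. Each meets $B_{r-1}$ and $B_r$ exactly once. For an added vertex of $B_{r-1}$, its path back to $B_p$ meets $Y_\mu$ outside $W_r$. The same holds for an added vertex of $B_r$ and its path on to $B_{q-1}$. These subpaths are disjoint, so $|Y_\mu\cap R|\ge b$. ∎

The *excess* of a segment $H$ is
$$\mathrm{ex}_S(H)=\min\{|M| : S\cap H\subseteq M\subseteq H,\ M\text{ separates the ends of }H\text{ in }H\}-a.$$
Let $a'$ be the maximum number of disjoint paths between the ends in $H-S$. By Menger's theorem, $\mathrm{ex}_S(H)=|S\cap H|-(a-a')$. Thus $0\le\mathrm{ex}_S(H)\le|S\cap H|$.

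The next lemma says that a passage has room for any adjoining segment, because the essences agree.

**Lemma 6.3 (Gathering).** Let $(R,\mu)$ be a passage with ends $B,B'$. Let $H$ be a segment with ends $B',B''$ and $R\cap H=B'$. Suppose that $Y_\mu$ contains every surviving label of the interior of $R\cup H$. Then there is a solution $(S',\mathcal P')$ such that:

1. $S'=(S\setminus H)\cup S''$ for some $S''\subseteq B''$, and $|S'|=|S|-\mathrm{ex}_S(H)$.
2. $\mathcal P'$ replaces $Y_\mu$ by a sequence of *new bags*, each agreeing with $Y_\mu$ outside $R\cup H$. All other bags are unchanged outside $R\cup H$.
3. Every vertex of $(R\cup H)\setminus S'$ occurs in a new bag.

The same holds in the degenerate case $H=B'=B''$, with $S'=S$. In that case the last new bag has size at most $w-b+a$ and avoids the early end of $R$.

*Proof.* By symmetry, assume that $B$ is the early end. Take $a$ disjoint $B$–$B'$ paths in $R$. Extend $a'$ of them through $H-S$ to $B''$, with $a'$ maximum, so that the extensions meet $B'$ and $B''$ only in their endpoints. Let $E\subseteq B''$ be the set of their last vertices, and put $S''=B''\setminus E$. This gives item 1.

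Remove $S''$ and the interior of $R\cup H$ from all bags. Extend the span of each vertex of $B\cup E$ until it reaches $\mu$. No bag $Y_t$ with $t\ne\mu$ grows, because every added vertex $u$ can be charged to a different removed vertex:

* If $t<\mu$ and $u\in B$, the path from $u$ to $B'$ meets $Y_t$ in the interior of $R$.
* If $t<\mu$ and $u\in E$, the path from $u$ back to $B'$ meets $Y_t$ in the interior of $H$.
* If $t>\mu$, then $u\in E$, and the path from $u$ back to $B$ meets $Y_t$ in the interior of $R\cup H$.

Let $E_0$ be the set of vertices of $E$ that were not after $\mu$. For each of them, its path back to $B'$ meets the original $Y_\mu$ in $H\setminus B'$. So the original $Y_\mu$ has at least $b+|E_0|$ vertices in $R\cup H$.

The segment $R\cup H$ has a path decomposition from $B$ to $B''$ with bags of size at most $b$. Remove $S''$ from its bags and add $E_0\cup(Y_\mu\setminus(R\cup H))$ to each. These are the new bags, and they have size at most $w$. They contain all surviving outside neighbors of the interior of $R\cup H$, so all edges are covered.

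In the degenerate case, $E_0=\emptyset$ and the last new bag is $(Y_\mu\setminus R)\cup B'$. ∎

**Lemma 6.4 (Pulling).** Let $H$ be a segment with $\mathrm{ex}_S(H)\le Q$, and let $\nu$ be an index. Suppose that the ends of $H$ avoid $S$ and are before $\nu$, and that no surviving apex or label of $H$ is after $\nu$. Then we obtain another path decomposition by removing $H$ from all bags after $Y_\nu$ and inserting suitable new bags directly after $Y_\nu$. Each new bag contains $Y_\nu\setminus H$ and has size at most $|Y_\nu|+b-a+2Q$.

*Proof.* Neighborhoods are taken in $H$. Let $B,B'$ be the ends, and let $M$ attain the excess, so $|M|\le a+Q$. Let $L$ be the set of vertices reachable from $B$ in $H-M$, and let $L'=H\setminus(M\cup L)$. By minimality, every vertex of $M\setminus S$ lies in $B\cup N(L)$.

For $U\subseteq H$, put $\partial(U)=|N[U]\cup B|-|U|$. This function is submodular, and $\partial(L)\le a+Q$. If $U\cap B'=\emptyset$, then $\partial(U)\ge a$, because of the $a$ disjoint paths between the ends.

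Take a path decomposition of $H$ from $B$ to $B'$ with bags of size at most $b$, and order the vertices by their last bag. A prefix $\Gamma$ that ends in a vertex of $L$ avoids $B'$ and satisfies $\partial(\Gamma)\le b-1$. Hence
$$\partial(\Gamma\cap L)\le\partial(\Gamma)+\partial(L)-\partial(\Gamma\cup L)\le b-1+Q.\tag{1}$$

Let $F$ be the set of vertices of $H-S$ that are before $\nu$. It contains $B\cup B'$. For $F\subseteq U\subseteq H\setminus S$, put
$$\Phi(U)=\big(N(U)\cup(Y_\nu\cap H)\big)\setminus(U\cup S).$$
Then $\Phi(F)=Y_\nu\cap H$. For $U'\subseteq L$ we have
$$|\Phi(U\cup U')|-|\Phi(U)|\le\big|N[U']\setminus N[U]\big|-|U'\setminus U|\le\partial(U')-\partial(U\cap U')\le\partial(U')-a.\tag{2}$$
The middle step uses $N[U\cap U']\cup B\subseteq N[U]$.

Start with $U=F$ and add the vertices of $L\setminus F$ in the chosen order. After adding a vertex $u$, create the bag $(Y_\nu\setminus H)\cup\{u\}\cup\Phi(U)$. By (1) and (2), its size is at most $|Y_\nu|+b-a+Q$. At the end, (2) gives $|\Phi(F\cup L)|\le|\Phi(F)|+Q$.

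Next add the vertices of $L'\setminus F$ in the same way, with the roles of $B$ and $B'$ exchanged. The same estimates apply, since $L'$ avoids $B$ and $(N(L')\cup B')\setminus L'\subseteq M$. These bags have size at most $|Y_\nu|+b-a+2Q$.

It remains to check validity. A vertex stays in $\Phi(U)$ until it is added to $U$, so all spans are intervals. The vertices of $H-S$ that are never in $U$ lie in $M\cap N(L)$, and so in the final $\Phi(U)$. Thus all edges within $H-S$ are covered. Consider an edge leaving $H$ that was covered only after $\nu$. It joins an interior vertex to an apex or label, which is not after $\nu$ and therefore lies in $Y_\nu$. So this edge is covered as well. ∎

## 7 The Polynomial Kernel

**Reduction Rule 3.** If a top piece $A$ has at least $(3wNC)^D$ terminals, apply Lemma 5.4. Delete an edge $xv$ with $x\in X$ and $v\in P_D$.

**Lemma 7.1.** Reduction Rule 3 is safe.

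*Proof.* Every solution of $G$ is a solution of $G-xv$. For the converse, let $(S,\mathcal P)$ be a solution of $G-xv$ of size at most $k$. Suppose for a contradiction that $G$ has no solution of size at most $k$. Then $x\notin S$.

The labels of $A$ form a clique, so at most $w$ of them survive, and $|N(A)\setminus S|\le3w$. Deleting $(S\setminus A)\cup N(A)$ from $G$ leaves pathwidth at most $\eta$. Therefore $|S\cap A|<3w$.

Let $\Lambda_j$ be the set of surviving labels of $P_j$ in $G$. It is a clique containing $x$. Let $J_j$ be the interval of indices of the bags that contain $\Lambda_j$. Then
$$\Lambda_0\supseteq\dots\supseteq\Lambda_D,\qquad\emptyset\ne J_0\subseteq\dots\subseteq J_D.$$

For $j=1,\dots,D$ in turn, we choose the following objects.

* Pick $y,y'\in\Lambda_j$ whose spans intersect exactly in $J_j$. Take the rope in $P_{j-1}$ that Lemma 5.4 provides for them. Denote its essence by $(a_j,b_j)$ and its apex set by $Z_j$.
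* Call a vertex *dirty* if it lies in $S\cap A$, in one of the sets $M_1,\dots,M_{j-1}$ chosen earlier, or in the first or last bag of a vertex of $\Lambda_0\cup(Z_j\setminus S)$. At most $c$ vertices are dirty, and they meet at most $2c$ windows.
* By the choice of $m$ and Lemma 6.2, there are passages $(R_j,\mu_j)$ and $(R'_j,\mu'_j)$ without dirty vertices, one on each side of the middle window. Both are adjacent to $y$ and $y'$, so $\mu_j,\mu'_j\in J_j$.
* Let $H_j$ be the segment between $R_j$ and $R'_j$. Its interior contains $P_j$. Put $Q_j=\mathrm{ex}_S(H_j)<3w$, and let $M_j$ attain this excess. Then $|M_j|<4w$.

Let $G_j$ be $G$ without the edges between $X$ and the interior of $R_j\cup H_j$. The removed edges include $xv$, so $(S,\mathcal P)$ is a solution of $G_j$. Applying Lemma 6.3 to $R_j$ and $H_j$ in $G_j$ gives a solution $(S_j,\mathcal P_j)$ of $G_j$ with $|S_j|\le k-Q_j$. Every edge of $G-S_j$ that is missing from $G_j$ joins $\Lambda_{j-1}$ to a vertex in a new bag.

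**Claim 1.** We have $\mu_j\notin J_{j-1}$ and $|\Lambda_{j-1}|>Q_j$.

*Proof.* If $\mu_j\in J_{j-1}$, all new bags contain $\Lambda_{j-1}$, so $(S_j,\mathcal P_j)$ is a solution of $G$. If $|\Lambda_{j-1}|\le Q_j$, deleting $S_j\cup\Lambda_{j-1}$ gives a solution of $G$ of size at most $k$. ◁

**Claim 2.** If $i<j$, then $\mathrm{ex}_{S_j}(H_i)\le Q_i-Q_j$.

*Proof.* The rope of level $j$ lies in $P_i$, and hence in the interior of $H_i$. Let $B'\subseteq R_j$ and $B''\subseteq R'_j$ be the ends of $H_j$. Define
$$M'=\begin{cases}(M_i\setminus H_j)\cup B''&\text{if }M_i\cap H_j\text{ separates }B'\text{ from }B''\text{ in }H_j,\\(M_i\setminus H_j)\cup(S_j\cap H_j)&\text{otherwise.}\end{cases}$$
Then $M'\supseteq S_j\cap H_i$. In the first case, $|M_i\cap H_j|\ge a_j+Q_j$. In the second, $|M_i\cap H_j|\ge|S\cap H_j|=|S_j\cap H_j|+Q_j$. So $|M'|\le|M_i|-Q_j$ in both cases.

Suppose that a path in $H_i-M'$ joins the ends of $H_i$. It meets $M_i$, necessarily in the interior of $H_j$. It enters and leaves that interior through $B'\cup B''\cup Z_j$. Let $u$ and $u'$ be its first and last vertex in this set. Up to $u$ and from $u'$ on, the path avoids $M_i$.

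We show that $u$ and $u'$ are connected in $H_i-M_i$, which contradicts the choice of $M_i$. The set $R_j$ is connected, avoids $M_i$, contains $B'$, and is adjacent to all of $Z_j$. This settles the first case, where $u,u'\notin B''$. In the second case, $R'_j\supseteq B''$ is also connected and avoids $M_i$, and a path in $H_j-M_i$ joins it to $R_j$. ◁

By Claim 1, each $\mu_j$ lies to the left or to the right of $J_{j-1}$. Reversing $\mathcal P$ if necessary, we may assume that it lies to the right for at least $D/2$ levels $j$. Call these levels *right*.

**Claim 3.** If $i<j$ are right levels, then $Q_j<\frac23Q_i$.

*Proof.* We work in $G_j$ with the solution $(S_j,\mathcal P_j)$. Only vertices of $P_i$ were moved or changed status, so $R_i$ and $R'_i$ still give passages. Their indices lie in $J_i\subseteq J_{j-1}$, so they precede the new bags at $\mu_j$.

Apply the degenerate case of Lemma 6.3 to the passage with the larger index, breaking ties arbitrarily. Let $Y_\nu$ be the last bag that this creates. Then:

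* $|Y_\nu|\le w-b_i+a_i$.
* $Y_\nu$ contains $\Lambda_{j-1}$ and $Z_i\setminus S_j$.
* No vertex of $\Lambda_{i-1}$ is after $\nu$, because level $i$ is right.
* The early ends of $R_i$ and $R'_i$ are before $\nu$.

Let $H$ be the segment between these two early ends. It consists of $H_i$ and possibly $R_i$ or $R'_i$, which avoid $S_j$. So $\mathrm{ex}_{S_j}(H)\le Q_i-Q_j$ by Claim 2.

Apply Lemma 6.4 to $H$ and $\nu$. The inserted bags contain $\Lambda_{j-1}$ and have size at most $w+2(Q_i-Q_j)$. All other bags have size at most $w$. Every vertex of $(R_j\cup H_j)\setminus S_j$ occurred in a bag after $\nu$, so it now occurs in $Y_\nu$ or in an inserted bag. Hence we have a path decomposition of $G-S_j$ itself.

Suppose that $Q_j\ge2(Q_i-Q_j)$. By Claim 1, we can delete $Q_j$ vertices of $\Lambda_{j-1}$. This gives a solution of $G$ of size at most $k$, a contradiction. ◁

Along the right levels, the nonnegative integers $Q_j$ start below $3w$ and satisfy Claim 3. The second to last is at least $1$. Thus $1<3w(2/3)^{D/2-2}$, which contradicts the choice of $D$. ∎

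### 7.1 The Kernelization Algorithm

*Proof of Main Theorem 1.* Compute $X$. Apply Reduction Rules 1–3 exhaustively, always using the first applicable rule and recomputing the decomposition of $G-X$. Rule 1 adds edges only inside $X$. The other rules delete vertices outside $X$ or edges leaving $X$. So the process takes polynomial time and preserves $\mathrm{pw}(G-X)\le\eta$.

Since $NC=O(k^5)$, each top piece now has $O(k^{5D})$ terminals. By Observation 4.2, there are $O(k^{5D+6})$ terminals in total.

Choose $T_0$, $T_r$, and one bag $T_s$ containing each terminal. A zone between consecutive chosen bags has no labels, has at most $2w$ neighbors, and has pathwidth at most $\eta$. Replace each such zone using (F3) with $t=3w$. The resulting graph has $O(k^{5D+6})$ vertices, and $5D+6=10\lceil\log_{3/2}3w\rceil+36$. ∎

## 8 The Necessity of η in the Exponent

We prove Theorem 2 by building nested ropes in which the numbers of deleted vertices do fall geometrically. We reduce from Perfect $q$-Set Matching with universe $[n]$ and family $\mathcal F$, where $n\ge4$ and $q$ divides $n$. The arrangement of the labels in rows and columns follows [8]. Apart from $w$, the notation of this section is independent of Sections 4–7.

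### 8.1 Weighted Graphs

As in [13], it is convenient to give the vertices positive integer weights $\omega$. The actual instance replaces each vertex $v$ by a clique of $\omega(v)$ copies, and each edge by a complete join.

A *weighted solution* is a path decomposition of the whole weighted graph, together with integers $0\le\delta(v)\le\omega(v)$, such that $\omega(Y)-\delta(Y)\le w$ for every bag $Y$. Its cost is $\sum_v\delta(v)$.

A weighted solution clearly gives an ordinary solution whose size is its cost. Conversely, let $\delta(v)$ count the deleted copies of $v$, and put $v$ in the bags that contain all its surviving copies. This is a path decomposition because cliques lie in bags.

Every subset $U$ of a bag satisfies $\delta(U)\ge\omega(U)-w$. A vertex with $\delta(v)=\omega(v)$ is *fully deleted*. We may assume that such a vertex lies in all bags, and we omit it when describing a solution.

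Set
$$d_j=(200q)^{q+1-j}\ \ (0\le j\le q+1),\qquad h=d_0,\qquad\tau=w-3h,\qquad\ell_j=20q\,d_j.$$
For $0\le j\le q$, set
$$K_j=2\sum_{i=1}^jd_i,\qquad N_j=\sum_{i=1}^j(12i+2)d_i.$$
Write $K=K_q$ and $N_{q+1}=N_q$. We have $w\ge10h$ and $\sum_{i\ge j}d_i<1.5d_j$. In particular, $K-K_j<3d_{j+1}$.

### 8.2 The Checker

A checker tests whether a selected tuple forms a set of $\mathcal F$.

**Labels.** For $j\in[q]$ and $i\in[n]$, there are vertices $r_j^i$, $p_j^i$ and $f_j$ of weight $\ell_j$. There is also a vertex $x$ of weight $1$. All labels are pairwise adjacent. The *reach* of $r_j^i$ is $2j-2$, that of $p_j^i$ and $f_j$ is $2j-1$, and that of $x$ is $2q$.

Selecting a tuple $(i_1,\dots,i_q)$ means keeping $r_j=r_j^{i_j}$ and $p_j=p_j^{i_j}$ and removing the other indexed labels. Let $L_i$ be the set of remaining labels of reach at least $i$. Its weight does not depend on the tuple, and
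$$\omega(L_0)+N_q+K<h,\qquad\omega(L_{2j})+4\sum_{i=j+1}^qd_i\le93q\,d_{j+1}\le d_j/2.\tag{3}$$

**Walls.** Create vertices $o_0,\dots,o_{2q+2}$ and $t_0,\dots,t_{2q+1}$. The *wall* $O_i=\{t_{i-1},o_i,t_i\}$ is a clique, where undefined vertices are omitted. It is completely joined to all labels of reach at least $i$. Put
$$\omega(t_0)=\omega(t_{2q+1})=h,\qquad\omega(t_{2j-1})=4h,\qquad\omega(t_{2j})=3h-N_j-d_j/2\quad(j\in[q]).$$
Choose $\omega(o_i)$ so that $\omega(O_i\cup L_i)=w-N_{\lfloor i/2\rfloor}$. Every wall vertex weighs at least $h$, and $\omega(t_{2j})$ increases with $j$.

**Blocks and chains.** A *cable* of level $j$ and base $\beta$ is a path $v_j,\dots,v_q$ with $\omega(v_l)=\beta+3(d_{j+1}+\dots+d_l)$. For $l>j$, its vertex $v_l$ is adjacent to $f_l$.

A *block* of level $j$ and index $i$ has a vertex $u$ of weight $4d_j$ and two sides $\sigma\in\{1,2\}$. Each side consists of:

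* a path $y_\sigma,c_\sigma,s_\sigma,g_\sigma$ with weights $4d_j,\ell_j,d_j,\tau$;
* the edges $g_\sigma u$, $c_\sigma p_j^i$ and $s_\sigma r_j^i$;
* a *tether*, which is a cable of level $j$ and base $3d_j$ whose first vertex is adjacent to $c_\sigma$ and whose last vertex is adjacent to $g_\sigma$.

The ends of the block are $y_1$ and $y_2$. If $j<q$, the block also contains a chain of level $j+1$ attached to $g_1$ and $g_2$.

A *chain* of level $j$ concatenates blocks of level $j$ with indices $1,\dots,n$, identifying consecutive ends. Each of its two outer ends is the first vertex of a *lead*, which is a cable of level $j$ and base $4d_j$. The chain is attached by edges at the last vertices of its leads.

The checker has one chain of level $1$, with both leads attached to $o_{2q+2}$. Each block of level $q$ then corresponds to a tuple in $[n]^q$. If that tuple does not form a set of $\mathcal F$, we join the vertex $g_1$ of the block to $x$.

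All blocks of one level satisfy the same two bounds, which play the role of a weighted essence.

**Lemma 8.1.** In a block of level $j$, every set separating the ends weighs at least $4d_j$. The block has a path decomposition from $\{y_1\}$ to $\{y_2\}$ with bags of weight at most $\tau+4\sum_{i=j}^qd_i$. Both statements extend to concatenations of such blocks.

*Proof.* A separating set contains $u$, some $y_\sigma$, $c_\sigma$ or $g_\sigma$, or else some $s_\sigma$ together with a vertex of the tether on the same side. Each option weighs at least $4d_j$.

For the decomposition, start with $\{y_1\}$, $\{y_1,c_1\}$, and $\{c_1,s_1\}$ together with the tether. Continue with $\{s_1,g_1\}$ plus the last tether vertex, and then $\{g_1,u\}$ plus the last vertex of the inner lead. Keeping $u$, take the whole lead and then the decompositions of the inner blocks. Finish symmetrically. For $j=q$, the inner chain is absent. The bound follows by downward induction on $j$. ∎

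**Strands.** Fix a selected tuple. It determines one selected block on each level, each inside the previous one. We write $c^j_\sigma,s^j_\sigma,g^j_\sigma,u^j$ for their vertices, and put $g^0_\sigma=o_{2q+2}$.

There are four *strands* of level $j$. Two are the tethers of the selected block. The other two are the *halves* of its chain, running from an end of the selected block to the last vertex of a lead. A strand joins $c^j_\sigma$ to its *anchor*, which is $g^j_\sigma$ for a tether and $g^{j-1}_\sigma$ for a half. All $4q$ strands are disjoint.

For $l>j$, *stage* $l$ of a strand of level $j$ is its cable vertex $v_l$. Stage $j$ is the rest of the strand. Let $F_j$ consist of the cable vertices $v_j$ of all strands of levels at most $j$. Then $\omega(F_j)=N_j$.

**Lemma 8.2.** If the selected tuple forms a set of $\mathcal F$, the checker has a weighted solution of cost $K$ whose first bag contains $L_0$.

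*Proof.* Fully delete all $s^j_\sigma$. Obtain $F'_j$ from $F_j$ by replacing the first vertices of the two leads of level $j$ by the ends of the selected block of level $j$. Start with the bag $O_0\cup L_0$. For $j=1,\dots,q$, use the following bags.

1. $O_{2j-1}\cup L_{2j-1}\cup F_{j-1}$.
2. $\{t_{2j-1},c^j_1,c^j_2\}\cup L_{2j-1}\cup F_{j-1}\cup F'_j$.
3. $O_{2j}\cup L_{2j}\cup F'_j$.
4. Turn $F'_j$ into $F_j$ by sweeping through the unselected blocks with Lemma 8.1, first on one side and then on the other. Keep $t_{2j}$, $L_{2j}$ and the current vertices of the other strands.

Finish with $O_{2q+1}\cup F_q$, the bags $\{t_{2q+1},u^j,g^j_\sigma\}\cup F_q$ in order of $j$, and $O_{2q+2}\cup F_q$.

The wall bags weigh exactly $w$. The bags in step 4 weigh at most $w$ by (3), and all others weigh less than $w$. The blocks swept in step 4 are adjacent only to labels in $L_{2j}$, and $g^q_1$ is not adjacent to $x$. So all edges are covered. ∎

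**Lemma 8.3.** Suppose that the checker with a selected tuple has a weighted solution of cost at most $K$. Then the cost is exactly $K$, the tuple forms a set of $\mathcal F$, and no $p_j$ is fully deleted.

*Proof.* Every bag weighs at most $w+K$. Let $Y_i$ be a bag containing $O_i\cup L_i$. By (3), it contains no further vertex of weight at least $h$. In particular, $t_i\notin Y_{i-1}$ and $t_{i-1}\notin Y_{i+1}$. So $Y_i$ lies strictly between these two bags, and we may assume that $Y_0,\dots,Y_{2q+2}$ appear in this order. Every bag between $Y_i$ and $Y_{i+1}$ contains $t_i$, and $o_{2q+2}$ is after $Y_{2q+1}$.

Consider a strand of level $i$, a number $l\ge i$, and a bag $Y$. Suppose that the anchor is after $Y$. Suppose also that $c^i_\sigma$ (if $l=i$) or $f_l$ (if $l>i$) is before $Y$. By Lemma 8.1, $Y$ then contains one of the following:

* a subset of stage $l$ of weight at least $\omega(v_l)$; or
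* a vertex of a later stage, which weighs at least $\omega(v_l)+3d_{l+1}$.

We call either an *$l$-cut* of the strand.

We show by induction on $j$ that
$$c^j_1,c^j_2,p_j,f_j\text{ are before }Y_{2j},\quad\text{and}\quad g^j_1,g^j_2\text{ are after }Y_{2q+1}.\tag{4}$$
Assume (4) for all smaller levels. Every bag from $Y_{2j-1}$ to $Y_{2q+1}$ then contains the vertices $s^i_\sigma$ with $i<j$, of total weight $K_{j-1}$. It also contains $(j-1)$-cuts of all strands of levels below $j$, of total weight at least $N_{j-1}$.

*The bag $Y_{2j-1}$.* Together with $O_{2j-1}\cup L_{2j-1}$, these sets weigh at least $w+K_{j-1}$. This leaves less than $3d_j$ to spare. So the cuts lie in stage $j-1$, and the rest of the bag weighs less than $3d_j$.

Thus $r_j$ is not in the bag, and it is before it. The bag contains neither $c^j_\sigma$ nor a cut of the half at $c^j_\sigma$, so $c^j_\sigma$ is after it. It contains no vertex of the tether, so $g^j_\sigma$ is after it too. Being adjacent to $r_j$ and $c^j_\sigma$, the vertex $s^j_\sigma$ lies in the bag.

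Let $U_1$ consist of $O_{2j-1}\cup L_{2j-1}$, the cuts, and all $s^i_\sigma$ with $i\le j$. Then $\delta(U_1)\ge K_j$.

*The bag $Y_{2j}$.* Here the same count leaves less than $N_j-N_{j-1}+3d_j\le\ell_j$ to spare. So $p_j$, $f_j$ and $c^j_\sigma$ are not in this bag. The first two lie in $Y_{2j-1}$, and $c^j_\sigma$ is adjacent to $p_j$. Hence all of them are before $Y_{2j}$.

*The vertices $g^j_\sigma$.* Let $Y$ be the first bag containing $u^j$ and one of them, say $g^j_1$. It comes after $Y_{2j-1}$ and is none of the bags $Y_i$. Suppose that it precedes $Y_{2q+1}$. Since $\tau+4h>w+K$, it lies between $Y_{2l}$ and $Y_{2l+1}$ for some $l\ge j$. So it contains:

* $t_{2l}$, $g^j_1$ and $u^j$;
* $g^j_2$ or a vertex of its tether, because $c^j_2$ is before $Y$ and $g^j_2$ is not;
* $j$-cuts of both halves of level $j$ and of all strands of smaller levels.

These vertices form a set $U_2$ of weight at least
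$$\omega(t_{2j})+\tau+4d_j+3d_j+(N_j-6d_j)=w+d_j/2.$$
The cuts in $U_1$ lie in stage $j-1$, so $U_1\cap U_2=\emptyset$. The cost is therefore at least $K_j+d_j/2>K$, a contradiction. So $Y$ comes after $Y_{2q+1}$. Both $g^j_\sigma$ occur in $Y$ or later, and neither lies in $Y_{2q+1}$. This proves (4).

Finally, $Y_{2q+1}$ contains its wall, all $s^j_\sigma$, and $q$-cuts of all strands. These weigh at least $w+K$. So the cost is $K$ and $x\notin Y_{2q+1}$. Since $x\in Y_{2q}$, it is not adjacent to $g^q_1$, and the tuple forms a set of $\mathcal F$. By (4), no $p_j$ lies in all bags. ∎

### 8.3 The Reduction

*Proof of Theorem 2.* Take $n/q$ checkers. Arrange their sets $\{p_j^i,r_j^i\}$ as the cells of an $n\times n$ matrix. There is one row for each element $i$, and one column for each pair of a checker and a level $j$.

For every row and every column, with cells $\Lambda_1,\dots,\Lambda_n$, add a *selector*. It consists of a cycle $b_1,\dots,b_n$ of vertices of weight $h$, and vertices $e_1,\dots,e_n$ of weight $w-h$. Each set $\{b_i,e_i\}\cup\Lambda_i$ is made a clique. The budget is
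$$k=2nh+\frac nq\Big(K+2(n-1)\sum_{j=1}^q\ell_j\Big)=O(n^2).$$
For fixed $q$, the construction takes polynomial time.

*Forward direction.* Given a perfect matching, assign its sets to the checkers as tuples. This selects one cell in each row and each column. Fully delete all other cells. In each selector, fully delete the vertex $b_i$ of the selected cell.

Treat each checker by Lemma 8.2. For each vertex $e_i$ attached to one of its selected cells, prepend the bag $L_0\cup\{e_i\}$. The rest of each selector is a path with pendant vertices, and it decomposes into bags $\{b_i,e_i\}$ and $\{b_i,b_{i+1}\}$. The total cost is $k$.

*Backward direction.* Take a weighted solution of cost at most $k$, and put $\rho=\omega-\delta$. In a selector, let $i^*$ minimize $\rho(b_i)$. Choose a bag for each of its $n$ cliques, and sort these bags by position.

Clique $i$ gives $\delta(b_i)+\delta(e_i)\ge\rho(\Lambda_i)$. Since $n\ge4$, some $i\ne i^*$ is neither first nor last. The cycle minus $b_i$ connects the first clique to the last, so the bag of clique $i$ contains another cycle vertex. For this $i$, the inequality improves by at least $\rho(b_{i^*})$. As $\delta(b_{i^*})=h-\rho(b_{i^*})$, we get
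$$\delta(\text{selector})\ge h+\sum_{i\ne i^*}\rho(\Lambda_i).\tag{5}$$

In each column, select the cell $i^*$ of its selector. By (5), a column selector of level $j$ and its unselected cells together cost at least $h+2(n-1)\ell_j$. Each row selector costs at least $h$. Each checker with its selected tuple costs at least $K$, by Lemma 8.3. These parts are disjoint and the bounds sum to $k$, so all bounds are tight.

By Lemma 8.3, every selected tuple forms a set of $\mathcal F$, and every selected cell has $\rho>0$. By tightness in (5), each row has at most one such cell. So the $n$ selected elements are distinct, and the tuples form a perfect matching.

A compression of bitsize $O(k^{q/2-\varepsilon})$ would thus compress Perfect $q$-Set Matching to $O(n^{q-2\varepsilon})$ bits. The theorem follows from (F4). ∎

## 9 Problem Definitions

**Pathwidth-$\eta$ Deletion**
*Input:* A graph $G$ and an integer $k$.
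*Parameter:* $k$.
*Question:* Is there a set $S$ of at most $k$ vertices with $\mathrm{pw}(G-S)\le\eta$?

Treedepth-$\eta$ Deletion and Treewidth-$\eta$ Deletion are defined analogously.

**Perfect $q$-Set Matching**
*Input:* A family $\mathcal F$ of $q$-element subsets of $[n]$.
*Parameter:* $n$.
*Question:* Can $[n]$ be partitioned into sets of $\mathcal F$?
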